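# A short proof of the optimal importance sampling theorems for McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Reis, Smith and Tankov gave two theorems on the optimal deterministic change of drift for McKean–Vlasov equations, one for a decoupled equation and one for a particle system. We treat both by one short argument that uses no theorem of large deviations theory. It also removes a finite variation hypothesis from both theorems and a global Lipschitz hypothesis from the second. The last assertion of the second theorem is false in its strongest reading, and we determine exactly when that form of optimality holds.

## 1. Known results and what is new

Glasserman, Heidelberger and Shahabuddin [4] chose Gaussian importance sampling shifts by small noise asymptotics. Guasoni and Robertson [5] developed the method on Wiener space. Dos Reis, Smith and Tankov [3] extended it to McKean–Vlasov equations in their two main results, Theorem 4.7 (decoupling) and Theorem 4.9 (complete measure change). All references to [3] are to the arXiv version.

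The proof in [3, §6] is the simplest one known to me. It has five lemmas: two on continuity of solution maps, one on comparison processes, and two on exponential moments. It also invokes Schilder's theorem, Varadhan's lemma extended to functions taking the value $-\infty$, and Lemmas 7.1, 7.6, 7.7 and the concluding argument of [5]. Later work addresses different questions. For example, [1] combines decoupling with feedback controls, and [6] characterises efficiency assuming a joint large deviation principle and a moment bound.

The proof below has three steps.

1. One Gronwall estimate shows that the solution is a globally Lipschitz function of the noise, in both models, even for superlinear drift.
2. One quadratic inequality gives the Laplace upper bound, because the noise parameter cancels by scaling. No large deviation principle, truncation or separate uniform integrability check is needed.
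3. A Cameron–Martin shift removes the stochastic integral. The remaining assertions follow by completing a square.

Besides Picard iteration, Gronwall's inequality and standard compactness, we use only the Cameron–Martin formula, the reflection principle, and the independence of Brownian bridges from their endpoints.

The result is also stronger than in [3]. The variational formula holds for every Cameron–Martin shift $h$, whereas [3] requires $\dot h$ to have finite variation. The particle system may have a one-sided Lipschitz drift, whereas [3] requires a Lipschitz one. The minimising shift is always unique.

**Credit for the ingredients.** Step 1 applies the last-zero argument of [3, Lemma 6.3] to the difference of two solutions. Marie [8, Proposition 2.3] proves a Lipschitz bound of this kind for a class of scalar equations. The statement of Lemma 2 is known [9, 5]. Its proof here combines polygonal approximation, as in [9], with the quadratic penalisation familiar from viscosity solutions [2, §3]; the lower bound is the usual change of measure. The shift in step 3 was used by Lemaire and Pagès [7] for stochastic approximation. The form of the optimality criterion comes from [4, 5].

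## 2. Statement

Fix $T,\sigma>0$ and $x_0\in\mathbb R$. Let $\Omega$ be the space of continuous paths $w:[0,T]\to\mathbb R^d$ with $w_0=0$, and write $\|w\|=\sup_t|w_t|_\infty$. Let $H$ be the space of absolutely continuous real paths with $h_0=0$ and $|h|_H^2=\int_0^T\dot h_t^2\,dt<\infty$. We also write $|\cdot|_H$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H^d$. Then $\|u\|\le\sqrt T\,|u|_H$.

Let $W$ be a $d$-dimensional Brownian motion, and put $I(g)=\int_0^T\dot g_t\cdot dW_t$ for $g\in H^d$.

We assume the following, where $\mathcal W_2$ is the Wasserstein distance.

**(B)** The drift $b:[0,T]\times\mathbb R\times\mathcal P_2(\mathbb R)\to\mathbb R$ is continuous in $t$ and locally Lipschitz in $x$, uniformly in $(t,\mu)$. For some $\lambda>0$,
$$
b(t,x,\mu)-b(t,y,\mu)\le\lambda(x-y)\quad(x>y),\qquad
|b(t,x,\mu)-b(t,x,\nu)|\le\lambda\,\mathcal W_2(\mu,\nu).
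$$

**(G)** The payoff $G\ge0$ is a continuous functional of continuous real paths starting at $x_0$, and $\log G(x)\le C(1+\|x\|^\alpha)$ for some $C>0$ and $\alpha\in[1,2)$.

Each of Assumptions 4.1 and 4.2 of [3] implies (B), and (G) is Assumption 4.3.

### The two models

Both have the form
$$
X_t=\mathbf x_0+\int_0^tB(s,X_s)\,ds+\sigma w_t,\qquad \mathbf x_0=(x_0,\dots,x_0),\quad w\in\Omega. \tag{1}
$$

* **Decoupled model.** Here $d=1$ and $B(t,x)=b(t,x,\mu_t)$, where $(\mu_t)$ is a fixed measurable flow with bounded second moments. In [3] it is the empirical flow of a preliminary simulation independent of $W$. Conditioning on that simulation amounts to fixing the flow.
* **Particle model.** Here $d=N$ and $B_i(t,x)=b\big(t,x_i,\frac1N\sum_j\delta_{x_j}\big)$.

By Lemma 1 below, (1) has a unique solution $X(w)$ for every $w$. In particular, $X(W)$ is the solution of the stochastic equation. Put
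$$
F(w)=\log G(X^1(w))\in[-\infty,\infty),\qquad
\theta_\varepsilon=\mathbb E\,e^{F(\sqrt\varepsilon W)/\varepsilon}.
$$

### Estimators and optimality

A shift $g\in H^d$ defines a measure $\mathbb Q$ by $d\mathbb Q/d\mathbb P=\exp\big(I(g)/\sqrt\varepsilon-|g|_H^2/(2\varepsilon)\big)$. Under $\mathbb Q$, the variable $e^{F(\sqrt\varepsilon W)/\varepsilon}\,d\mathbb P/d\mathbb Q$ is an unbiased estimator of $\theta_\varepsilon$. Its second moment is
$$
M_\varepsilon(g)=\mathbb E\exp\Big(\frac1\varepsilon\Big[2F(\sqrt\varepsilon W)-\sqrt\varepsilon\,I(g)+\tfrac12|g|_H^2\Big]\Big).
$$
The quantity studied in [3], called $L$ or $\bar L$ according to the model, shifts only the first coordinate:
$$
L(h)=\limsup_{\varepsilon\to0}\varepsilon\log M_\varepsilon\big((h,0,\dots,0)\big),\qquad h\in H.
$$

Two notions of asymptotic optimality appear in [3].

* We call $h$ *optimal among shifts* if it minimises $L$ on $H$ ([3, §2.3], following [5]).
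* We call a shift *optimal among all estimators* if its estimator minimises $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E Z_\varepsilon^2$ over all families with $\mathbb EZ_\varepsilon/\theta_\varepsilon\to1$ ([3, Definition 4.5], following [4]).

Write $u=(a,v)\in H\times H^{d-1}$. The "simplified optimization problem" of [3] is to maximise
$$
\Psi(a,v)=2F(a,v)-|a|_H^2-\tfrac12|v|_H^2
\quad\text{on}\quad
\Delta=\{(a,z,\dots,z):a,z\in H\}.
$$
When $d=1$, the variable $v$ is absent and $\Delta=H$.

**Theorem.** *In either model, assume (B), (G), and that $F>-\infty$ at some point of $\Delta$.*

**(i)** *For every $h\in H$, the upper limit defining $L(h)$ is a finite limit, and*
$$
L(h)=\max_{u=(a,v)\in H^d}\Big\{2F(u)-\langle h,a\rangle+\tfrac12|h|_H^2-\tfrac12|u|_H^2\Big\}.
$$

**(ii)** *$L$ has exactly one minimiser on $H$.*

**(iii)** *$\Psi$ attains its maximum on $\Delta$. Suppose that a maximiser $(h^*,v^*)$ satisfies*
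$$
L(h^*)=\Psi(h^*,v^*). \tag{2}
$$
*Then:*

* **(a)** *$h^*$ is optimal among shifts, and every maximiser of $\Psi$ on $\Delta$ has first component $h^*$.*
* **(b)** *$h^*$ is optimal among all estimators if and only if $\Psi(h^*,0)=\Psi(h^*,v^*)$. In the decoupled model this condition is automatic.*

The decoupled case contains all of [3, Theorem 4.7], under either notion of optimality. The particle case contains [3, Theorem 4.9], with optimality among shifts and uniqueness of the shift $h^*$.

Theorem 4.9 can also be read as asserting optimality among all estimators, which is what its proof aims at, or uniqueness of the pair $(h^*,v^*)$. Neither assertion can be proved: Section 4 gives counterexamples under the hypotheses of [3].

## 3. Proof

### 3.1. The solution map

In both models $B$ is measurable in $t$ and locally Lipschitz in $x$ uniformly in $t$, and $B(\cdot,\mathbf x_0)$ is bounded. The empirical measures of $x,y\in\mathbb R^N$ are within $\mathcal W_2$-distance $|x-y|_\infty$. So in both models (B) gives
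$$
B_i(t,x)-B_i(t,y)\le2\lambda|x-y|_\infty\qquad\text{whenever }x_i>y_i. \tag{3}
$$

**Lemma 1.** *Equation (1) has a unique solution for each $w\in\Omega$, and*
$$
\|X(w)-X(w')\|\le2\sigma e^{2\lambda T}\|w-w'\|.
$$

*Proof.* Let $X,X'$ be solutions driven by $w,w'$ on a common interval, and put $D=X-X'$. Suppose $D^i_t>0$. Let $s$ be the last zero of $D^i$ before $t$, which exists because $D_0=0$. Subtracting the equations on $[s,t]$ and using (3) gives
$$
D^i_t\le2\lambda\int_s^t|D_r|_\infty\,dr+2\sigma\|w-w'\|.
$$
If $D^i_t<0$, exchange $X$ and $X'$. Hence
$$
|D_t|_\infty\le2\lambda\int_0^t|D_r|_\infty\,dr+2\sigma\|w-w'\|.
$$
Gronwall's inequality gives the stated bound on the common interval, and uniqueness follows.

Picard iteration gives a local solution, which extends as long as it stays bounded. The constant path $\mathbf x_0$ solves (1) with $w'_t=-\sigma^{-1}\int_0^tB(s,\mathbf x_0)\,ds$. Applying the bound to this pair of solutions rules out explosion. ∎

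Call $\Phi:\Omega\to[-\infty,\infty)$ *admissible* if it is continuous, finite at some point of $H^d$, and satisfies $\Phi(w)\le C(1+\|w\|^\alpha)$ for some $C$. By Lemma 1 and (G), $F$ is admissible. So is $2F(\cdot-g)$ for every $g\in H^d$.

### 3.2. The Laplace limit

We use two standard facts. The first is the Cameron–Martin formula: for measurable $f\ge0$ and $g\in H^d$,
$$
\mathbb Ef(W+g)=\mathbb E\big[f(W)\,e^{I(g)-|g|_H^2/2}\big]. \tag{CM}
$$
The second follows from weak compactness and the Arzelà–Ascoli theorem.

**(K)** Every bounded sequence in $H^d$ has a subsequence $u_k$ that converges weakly and uniformly to some $u\in H^d$. Along it, $|u^i|_H\le\liminf_k|u_k^i|_H$ for each $i$.

It follows that, for admissible $\Phi$ and constants $c_i>0$, the function $\Phi(u)-\sum_ic_i|u^i|_H^2$ attains its supremum on any closed subspace of $H^d$ where it is not identically $-\infty$. Indeed, a maximising sequence is bounded because $\alpha<2$, and the limit given by (K) is a maximiser. This justifies every maximum written in Section 3.

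**Lemma 2.** *If $\Phi$ is admissible, then*
$$
\lim_{\varepsilon\to0}\varepsilon\log\mathbb E\,e^{\Phi(\sqrt\varepsilon W)/\varepsilon}
=S:=\max_{u\in H^d}\big\{\Phi(u)-\tfrac12|u|_H^2\big\}.
$$

*Proof. Lower bound.* Let $u$ be a maximiser. By (CM) with shift $-u/\sqrt\varepsilon$,
$$
\mathbb E\,e^{\Phi(\sqrt\varepsilon W)/\varepsilon}
=\mathbb E\exp\Big(\frac1\varepsilon\Big[\Phi(u+\sqrt\varepsilon W)-\sqrt\varepsilon\,I(u)-\tfrac12|u|_H^2\Big]\Big).
$$
The bracket tends to $S$ almost surely. So for each $c<S$ the expectation is at least $\frac12e^{c/\varepsilon}$ when $\varepsilon$ is small.

*Upper bound.* Fix $c>S$. We claim that, for some integer $k\ge1$,
$$
\Phi(w)\le c+\Big(\frac12-\frac1k\Big)|u|_H^2+k\|w-u\|^2
\qquad\text{for all }w\in\Omega,\ u\in H^d. \tag{4}
$$
Otherwise, choose a violating pair $(w_k,u_k)$ for each $k$. Since $\|w\|\le\sqrt T|u|_H+\|w-u\|$ and $\alpha<2$, there is a constant $C'$ such that $\Phi(w)\le C'+\frac14|u|_H^2+\|w-u\|^2$ for all $w,u$. Therefore
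$$
\Big(\frac14-\frac1k\Big)|u_k|_H^2+(k-1)\|w_k-u_k\|^2\le C'-c.
$$
Thus $(u_k)$ is bounded in $H^d$ and $\|w_k-u_k\|\to0$. Along a subsequence given by (K), both $u_k$ and $w_k$ converge uniformly to some $u\in H^d$. Passing to the limit in $\Phi(w_k)>c+(\frac12-\frac1k)|u_k|_H^2$ gives $\Phi(u)\ge c+\frac12|u|_H^2$. This contradicts $c>S$ and proves (4).

Fix an integer $n>8kT$, and let $V$ be the piecewise linear interpolation of $W$ at the times $jT/n$. The remainder $W-V$ consists of Brownian bridges and is independent of $V$. Apply (4) with $w=\sqrt\varepsilon W$ and $u=\sqrt\varepsilon V$:
$$
\mathbb E\,e^{\Phi(\sqrt\varepsilon W)/\varepsilon}
\le e^{c/\varepsilon}\cdot\mathbb E\,e^{(\frac12-\frac1k)|V|_H^2}\cdot\mathbb E\,e^{k\|W-V\|^2}.
$$
The last two factors do not depend on $\varepsilon$, so it suffices to see that they are finite.

The first equals $(k/2)^{nd/2}$, because $|V|_H^2$ is chi-squared with $nd$ degrees of freedom. For the second, $\|W-V\|>r$ forces some coordinate of $W$, on some grid interval, to move more than $r/2$ from its value at the left endpoint. The reflection principle gives
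$$
\mathbb P(\|W-V\|>r)\le2nd\,e^{-nr^2/(8T)},
$$
and $n/(8T)>k$. Hence the upper limit is at most $c$. Let $c\downarrow S$. ∎

### 3.3. Proof of the theorem

Put $J(u)=2F(u)-|u|_H^2$, so that $J(a,v)=\Psi(a,v)-\frac12|v|_H^2$.

**(i)** For any $g\in H^d$, (CM) with shift $-g/\sqrt\varepsilon$ gives
$$
M_\varepsilon(g)=e^{|g|_H^2/\varepsilon}\;\mathbb E\,e^{2F(\sqrt\varepsilon W-g)/\varepsilon}.
$$
Apply Lemma 2 to $2F(\cdot-g)$, and write the variable in the maximum as $u+g$:
$$
\begin{aligned}
\lim_{\varepsilon\to0}\varepsilon\log M_\varepsilon(g)
&=\max_u\big\{2F(u)+|g|_H^2-\tfrac12|u+g|_H^2\big\}\\
&=\max_u\big\{J(u)+\tfrac12|u-g|_H^2\big\}.
\end{aligned} \tag{5}
$$
For $g=(h,0)$, the first line is (i) and the second reads
$$
L(h)=\max_{(a,v)\in H^d}\big\{\Psi(a,v)+\tfrac12|a-h|_H^2\big\}. \tag{6}
$$

**(ii)** By (i), $L(h)-\frac12|h|_H^2$ is a finite-valued supremum of continuous affine functions of $h$. So $L$ is strictly convex and weakly lower semicontinuous. Fixing in (6) one point where $\Psi$ is finite shows that $L(h)\to\infty$ as $|h|_H\to\infty$. Hence $L$ has exactly one minimiser.

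**(iii)** The maximum $m$ of $\Psi$ on the closed subspace $\Delta$ is attained, as shown after (K). Under (2), formula (6) gives
$$
\Psi(a,v)\le m-\tfrac12|a-h^*|_H^2\qquad\text{for all }(a,v)\in H^d. \tag{7}
$$
So every maximiser has $a=h^*$. Formula (6) also gives $L(h)\ge\Psi(h^*,v^*)=L(h^*)$ for every $h$. This proves (a).

By Lemma 2 applied to $F$, we have $2\varepsilon\log\theta_\varepsilon\to R:=\max_{H^d}J$. If $\mathbb EZ_\varepsilon/\theta_\varepsilon\to1$, then
$$
\mathbb EZ_\varepsilon^2\ge(\mathbb EZ_\varepsilon)^2=(1+o(1))\,\theta_\varepsilon^2,
$$
with equality for the constant estimator $Z_\varepsilon=\theta_\varepsilon$. Thus $R$ is the best rate among all estimators, and $h^*$ achieves it exactly when $R=m$. By (7),
$$
J(a,v)\le m-\tfrac12|a-h^*|_H^2-\tfrac12|v|_H^2.
$$
Since $J$ attains its maximum, $R=m$ holds if and only if $J(h^*,0)=m$, that is, $\Psi(h^*,0)=m$. This proves (b). ∎

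## 4. The particle statement cannot be strengthened

This section is not needed for the proof. In both examples $N=2$, $T=\sigma=1$ and $x_0=0$, so $\Delta=H^2$. Write $\bar\mu$ for the mean of $\mu$. Both drifts are globally Lipschitz, and all hypotheses of [3, Theorem 4.9] hold.

**Example 1: (2) does not imply optimality among all estimators.** Take $b(t,x,\mu)=\bar\mu$ and $G(x)=e^{x_T}$. Solving for $X^1+X^2$ and $X^1-X^2$ gives
$$
F(a,v)=\langle p,a\rangle+\langle q,v\rangle,\qquad
\dot p_t=\tfrac12(e^{1-t}+1),\quad\dot q_t=\tfrac12(e^{1-t}-1).
$$
Hence
$$
\Psi(a,v)=|p|_H^2+2|q|_H^2-|a-p|_H^2-\tfrac12|v-2q|_H^2.
$$
The maximiser is $(p,2q)$. By (6), $L(p)=|p|_H^2+2|q|_H^2$, so (2) holds. But $R=|p|_H^2+|q|_H^2<L(p)$.

The discrepancy arises in the last display of [3, §6.1]. There the optimal rate is written with the penalty $\frac12|u|_H^2$. The correct penalty is $|u|_H^2$, as in equation (4.3) of that paper.

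**Example 2: (2) does not imply uniqueness of $v^*$.** Take $G(x)=e^{4x_T}$ and
$$
b(t,x,\mu)=\rho(t)f(x)\min(1,|2\bar\mu-x|),\qquad
\rho(t)=\tfrac12\big(t-\tfrac12\big)^+,\quad f(x)=\min\big(1,(x-1)^+\big).
$$
For two particles, $2\bar\mu-x$ is the position of the other particle. With $h_t=4t$, the expression maximised in (6) is
$$
\Xi(a,v)=16-\tfrac12|a-h|_H^2+8\int_0^1\rho(t)f(X^1_t)\min(1,|X^2_t|)\,dt-\tfrac12|v|_H^2.
$$
If $|v|_H>1$, then $\Xi<16$, because $8\int_0^1\rho=\frac12$. If $|v|_H\le1$, then $f(v_t)=0$ for all $t$, so $X^2=v$ by uniqueness. In that case
$$
\Xi(a,v)\le16+\Gamma(v),\qquad
\Gamma(v)=8\int_0^1\rho(t)|v_t|\,dt-\tfrac12|v|_H^2.
$$
Equality holds when $a=h$, since then $X^1_t\ge4t\ge2$ wherever $\rho(t)>0$.

By (K), the even function $\Gamma$ attains its maximum on the closed unit ball of $H$, say at $v^*$. Testing $v_t=\delta t$ with small $\delta>0$ shows that $\Gamma(v^*)>0$, so $v^*\ne0$. Therefore $L(h)=\max\Xi=\Psi(h,\pm v^*)$. As $\Psi\le\Xi$, the two distinct pairs $(h,\pm v^*)$ both maximise $\Psi$, and both satisfy (2).

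**Recovering optimality among all estimators.** Allowing every particle to be shifted gives an exact criterion. A shift $g\in H^N$ is optimal among all estimators if and only if
$$
\lim_{\varepsilon\to0}\varepsilon\log M_\varepsilon(g)=J(g),
$$
and in that case $g$ is the unique maximiser of $J$. Indeed, by (5) the limit is at least $R$, and $R\ge J(g)$. So the displayed equality forces the limit to be $R$. Conversely, if the limit is $R$, inserting any maximiser $u$ of $J$ into (5) gives $u=g$.

## References

1. N. Ben Rached, A.-L. Haji-Ali, S. M. Subbiah Pillai and R. Tempone, *Double-loop importance sampling for McKean–Vlasov stochastic differential equation*, Statistics and Computing 34 (2024), 197.
2. M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
3. G. dos Reis, G. Smith and P. Tankov, *Importance sampling for McKean-Vlasov SDEs*, arXiv:1803.09320. Journal version: Applied Mathematics and Computation 453 (2023).
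4. P. Glasserman, P. Heidelberger and P. Shahabuddin, *Asymptotically optimal importance sampling and stratification for pricing path-dependent options*, Mathematical Finance 9 (1999), 117–152.
5. P. Guasoni and S. Robertson, *Optimal importance sampling with explicit formulas in continuous time*, Finance and Stochastics 12 (2008), 1–19.
6. A. Guyader and H. Touchette, *Efficient large deviation estimation based on importance sampling*, arXiv:2003.05274.
7. V. Lemaire and G. Pagès, *Unconstrained recursive importance sampling*, arXiv:0807.0762.
8. N. Marie, *Singular equations driven by an additive noise and applications*, arXiv:1406.2193.
9. M. Schilder, *Some asymptotic formulas for Wiener integrals*, Trans. Amer. Math. Soc. 125 (1966), 63–85.
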